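\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Peer Effects with Many Covariates and Groups of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear-in-means model with urn fixed effects and unknown heteroskedasticity. Zeng (2026) proves asymptotic normality of a GMM estimator when the number of covariates is fixed and the average group size is bounded. We give a closed-form estimator that allows arbitrary group sizes and a number of covariates proportional to the sample size. It converges at rate $K^{-1/2}$, where $K$ is the number of residual between-group degrees of freedom. Its normal limit needs only uniformly integrable squared errors, and its variance can be estimated consistently. The rate is minimax optimal when the number of covariates is $O(K)$, and also when groups have equal size and all peer averages are included. The design condition is that within-group leverage stay below $1/4$, and this constant cannot be raised. The uncorrected estimator acquires a first-order bias once the number of covariates is comparable to the square root of the number of groups.

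Keywords: Peer effects; Conditional random assignment; Many covariates; Heteroskedasticity; Minimax rates.
\end{abstract}

\section{Introduction}

Experiments that form peer groups at random inside pools, or urns, have been a standard source of evidence on peer effects since Sacerdote (2001). The regressions run on such data are often long. Each characteristic enters directly and through its peer average, and categorical characteristics bring whole sets of dummies. The groups range from pairs of roommates to large classes.

Zeng (2026, Theorems 2.2--2.4) develops GMM inference for endogenous and contextual effects in this setting, allowing unknown heteroskedasticity and any number of urns. That theory keeps the number of covariates $k$ fixed and the average group size bounded. It uses more than four error moments for normality and eight for standard errors. The restriction on $k$ matters in practice. The endogenous effect is identified by comparing residual variation between and within groups, and covariates typically absorb a larger share of the former. With $G$ groups, we show that the resulting bias is as large as the standard error when $k$ is of order $\sqrt G$.

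Our first contribution is an estimator that needs neither a fixed $k$ nor a bound on group sizes. Let $K$ be the residual degrees of freedom in the regression of group means on urn dummies and mean covariates. If $K\to\infty$ and within-group leverage stays below $1/4$, the endogenous effect is estimated at rate $K^{-1/2}$, whatever the regression coefficients. The covariates may absorb all but a vanishing fraction of the between-group degrees of freedom. Under a further condition on the regression function, which is automatic in leading cases, the estimators of all effects are jointly asymptotically normal. Uniformly integrable squared errors suffice for this, and $4+c$ moments suffice for asymptotically exact tests. Zeng's assumptions imply ours.

Our second contribution is to show that the design conditions are sharp. No estimator has a faster worst-case rate than $K^{-1/2}$ when $k=O(K+1)$, or when groups have equal size and all peer averages are included. In these designs, under the leverage bound, uniformly consistent estimation is possible if and only if $K\to\infty$. There are also designs with $K\to\infty$ and within-group leverage exactly $1/4$ in which it is impossible.

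Methodologically, we use the zero-diagonal quadratic moments of Kelejian and Prucha (2010) and Lin and Lee (2010), which Jochmans (2023) and Zeng (2026) carry over to urns. The contrast of between- and within-group variances underlies Graham (2008) and Kuersteiner et al.\ (2023). We remove the diagonal by the device of Chao et al.\ (2023) for instrumental variables, which is related to Hartley et al.\ (1969); Boot and Nibbering (2024) apply it to saturated designs with small cells. Here the device is applied to a purely between-group matrix, which fixes the sign of the moment's slope under any heteroskedasticity. Martellosio and Hillier (2020) correct the spatial likelihood for many regressors under homoskedasticity. Slow rates with large neighborhoods are studied by Lee (2004), Hayes and Levin (2024), and Wang and Jadbabaie (2025). For variances of linear statistics we follow Cattaneo et al.\ (2018). For the quadratic moment we use a function of residuals alone. Unlike the leave-three-out estimator of Anatolyev and S{\o}lvsten (2023), it is unaffected by the size of the fixed effects.

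Section \ref{sec:model} gives the estimator and the theorems. Section \ref{sec:app} derives the bias of the uncorrected estimator and relates it to Zeng's application. Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Model and Estimation}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and trace norms, $|F|_1=\sum_{i,j}|F_{ij}|$, and $\odot$ for the entrywise product. The vector $\diag(F)$ is the diagonal of $F$, and $\Diag(d)$ is the diagonal matrix built from $d$. Designs are nonstochastic. Designs, parameters and error distributions may all change with $n$.

\subsection{Model without Covariates}

There are $n$ individuals in $G$ groups, nested in $R$ urns. Urn $r$ has $n_r$ members, and the group of individual $i$ has $m_i\ge2$ members. The matrix $W$ has $W_{ij}=1/(m_i-1)$ if $j\ne i$ is in the group of $i$, and zeros elsewhere. Without covariates the model is $Y=\alpha+\lambda_0WY+\epsilon$, where $\alpha$ is constant within urns.

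\begin{assumption}\label{as:lambda}
$\lambda_0$ belongs to a fixed compact set $\Lambda\subset(-1,1)$.
\end{assumption}

\begin{assumption}\label{as:eps}
The $\epsilon_i$ are independent, with mean zero and variances $\sigma_i^2\in[c_\sigma,C_\sigma]\subset(0,\infty)$, and $\sup_{n,i}\E(\epsilon_i^21\{|\epsilon_i|>t\})\to0$ as $t\to\infty$.
\end{assumption}

Put $\Omega=\Diag(\sigma_i^2)$. Let $P_b$ replace each entry of a vector by its group mean, let $P_w=I-P_b$, and let $I^*$ subtract urn means. Let $\Upsilon$ be diagonal with entries $n_r/(n_r-1)$ in urn $r$. With $M_b=I^*P_b$, the matrix of Zeng's quadratic moment can be written
\begin{equation}\label{eq:Astar}
A^*=M_b\Upsilon M_b-P_w\Diag(d^0)P_w,\qquad d_i^0=\frac{n_r-m_i}{(n_r-1)(m_i-1)}.
\end{equation}
The two terms have the same diagonal. Hence $\E(\epsilon'A^*\epsilon)=0$ for every $\Omega$. Replacing $\epsilon$ by regression residuals destroys this equality, and the next subsection restores it.

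\subsection{General Model}

Let $X$ be $n\times k$. It may contain individual characteristics, their peer averages, and group characteristics. Let $Z$ collect the urn dummies and $X$, and suppose it has full column rank. The model is
\begin{equation}\label{eq:model}
Y=\alpha+\lambda_0WY+X\beta_0+\epsilon=\lambda_0WY+Z\gamma_0+\epsilon .
\end{equation}
Let $M$ be the projection onto $\col(Z)^\perp$. Let $H_b$ and $H_w$ be the projections onto $\col(P_bZ)$ and $\col(P_wZ)$, and define
\[
M_b=P_b-H_b,\qquad M_w=P_w-H_w,\qquad K=\rank(M_b),\qquad h_i=(H_w)_{ii}.
\]
Thus $G-R-k\le K\le G-R$, and $h_i$ is the leverage of $i$ in the regression on group-demeaned covariates.

Fix $\eta\in(0,1/4)$. Call individual $i$ \emph{irregular} if
\[
h_i>\max\{1/4,\;1/2-1/m_i\}-\eta ,
\]
or if $i$ shares a group of size two or three with someone for whom this holds. Everyone else is \emph{regular}.

\begin{assumption}\label{as:design}
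$K\to\infty$, and the number of irregular individuals is $o(\sqrt K)$.
\end{assumption}

Group sizes, urn sizes and the number of groups per urn are unrestricted. Since $\sum_ih_i\le k$, the second requirement is automatic if $k=o(\sqrt K)$. If leverage is evenly spread, it allows $k$ to be proportional to $n$.

Put $A_b=M_b\Upsilon M_b$. Choose $d\in\mathbb R^n$, zero on the irregular individuals, to solve
\begin{equation}\label{eq:d}
\sum_j(M_w)_{ij}^2d_j=(A_b)_{ii}\qquad\text{for every regular }i,
\end{equation}
and set
\[
A_w=M_w\Diag(d)M_w,\qquad A=A_b-A_w,\qquad \psi(\lambda)=Y'(I-\lambda W)A(I-\lambda W)Y .
\]
Lemma \ref{lem:A} shows that a solution exists and that $A_w$ does not depend on which one is chosen. Without covariates, $A=A^*$.

The function $\psi$ is a quadratic polynomial. Let $\hat\lambda_1$ be its root with negative slope. If there is no such root, let $\hat\lambda_1$ be the vertex of $\psi$, or zero if $\psi$ has no vertex. Let $\hat\lambda_2$ minimize $\|A_w(I-\lambda W)Y\|$. The estimator is
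\[
\hat\lambda=\begin{cases}\hat\lambda_1,&\|A_wWY\|^2\le\sqrt K\,\|M_bY\|^2,\\ \hat\lambda_2,&\text{otherwise},\end{cases}
\qquad
\hat\beta=(X'I^*X)^{-1}X'I^*(I-\hat\lambda W)Y .
\]
The second case is a safeguard against very large $\beta_0$. Under the conditions of Theorem \ref{thm:normal} its probability tends to zero.

\subsection{Asymptotic Properties of the Estimator}

\begin{thm}[Consistency]\label{thm:rate}
Under Assumptions \ref{as:lambda}--\ref{as:design}, $\hat\lambda-\lambda_0=O_p(K^{-1/2})$ for every sequence $\gamma_0$.
\end{thm}

Let $B=W(I-\lambda_0W)^{-1}$, and let $\nu=M\E(WY)$ be the part of the expected peer outcome that the regressors do not explain. Define
\[
a_n=\tr(AB\Omega),\qquad V_n=2\sum_{i\ne j}A_{ij}^2\sigma_i^2\sigma_j^2,\qquad s_n^2=\frac{V_n}{4a_n^2}.
\]
Coefficients can converge at different rates, so we state normality for linear combinations $\vartheta=c_0\lambda_0+c'\beta_0$, where $(c_0,c)\neq0$ is nonstochastic and may depend on $n$. Put $\hat\vartheta=c_0\hat\lambda+c'\hat\beta$ and
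\[
v=I^*X(X'I^*X)^{-1}c,\qquad \omega_n^2=v'\Omega v+\{c_0-v'\E(WY)\}^2s_n^2 .
\]

\begin{thm}[Asymptotic Normality]\label{thm:normal}
Suppose Assumptions \ref{as:lambda}--\ref{as:design} hold and $\|\nu\|^2=o(K^{3/2})$. Then $a_n\asymp V_n\asymp K$ and $(\hat\lambda-\lambda_0)/s_n\xrightarrow{d}N(0,1)$. If $c=0$ or $\|v\|_\infty/\|v\|\to0$, then $(\hat\vartheta-\vartheta)/\omega_n\xrightarrow{d}N(0,1)$.
\end{thm}

\begin{rem}
If $W$ maps $\col(Z)$ into itself, then $\nu=0$ for every $\gamma_0$. This covers equal group sizes whenever each covariate is constant within groups or enters with its peer average. For the same specification with unequal sizes, write the individual part of the regression as $f_1+Wf_2$, where $f_j=X^{(1)}\beta_j$. The matrices $B-W/(1-\lambda_0)$ and $BW-W/(1-\lambda_0)$ annihilate group-constant vectors, and their other eigenvalues are $O(1/m_i)$. Hence $\|\nu\|^2\le C\sum_im_i^{-2}\{(P_wf_1)_i^2+(P_wf_2)_i^2\}$. This is $O(G)$ when $f_1$ and $f_2$ are bounded, however large the groups are.
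\end{rem}

\begin{rem}
Zeng's assumptions give $K\asymp n$, a bounded number of irregular individuals, $\|\nu\|^2=O(K)$, $\|v\|_\infty\le Cn^{-1/2}\|v\|$, and $\min_iM_{ii}\ge3/4-o(1)$. They therefore imply the conditions of Theorems \ref{thm:rate}--\ref{thm:var}. Lemma \ref{lem:A} also gives $\|A-A^*\|_*=O(k)$. With fixed $k$, the correction thus leaves the slope and variance of the quadratic moment unchanged to first order.
\end{rem}

\subsection{Estimation of the Variance}\label{sec:var}

\begin{assumption}\label{as:var}
$\min_iM_{ii}\ge1/2+\eta$, and $\sup_{n,i}\E|\epsilon_i|^{4+c_\epsilon}<\infty$ for some $c_\epsilon>0$.
\end{assumption}

The first part is the leverage condition of Cattaneo et al.\ (2018). Since $M\succeq M_w$, it is automatic if everyone is regular and all groups have at least four members. Put
\[
e(\lambda)=M(I-\lambda W)Y,\qquad Q=M\odot M,\qquad (\hat\sigma_1^2,\dots,\hat\sigma_n^2)'=Q^{-1}\{e(\hat\lambda)\odot e(\hat\lambda)\}.
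\]
Substituting $\hat\sigma_i^2\hat\sigma_j^2$ into $V_n$ is not consistent in general, because the two factors are correlated. Zeng corrects the correlation caused by urn dummies. To handle arbitrary covariates we search over a larger class of statistics.

A \emph{residual quartic of size at most $L$} is a polynomial with a finite representation
\begin{equation}\label{eq:quartic}
\begin{gathered}
q(y)=\sum_lc_l(x_l'y)^4,\qquad x_l\in\col(M),\quad\|x_l\|\le1,\\
\sum_l|c_l|\le LK,\qquad\Big\|\sum_l|c_l|x_lx_l'\Big\|\le L .
\end{gathered}
\end{equation}
Let $\mathcal F(q)$ be the symmetric matrix such that the monomials of $q$ that are even in every coordinate sum to $\sum_{i,j}\mathcal F(q)_{ij}y_i^2y_j^2$. Every other monomial contains some coordinate to the first power, so
\begin{equation}\label{eq:Eq}
\E q(\epsilon)=\sum_{i,j}\mathcal F(q)_{ij}\E(\epsilon_i^2\epsilon_j^2).
\end{equation}
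Among residual quartics of size at most $\log K$, let $\hat q$ minimize $|\mathcal F(q)-2A\odot A|_1$ to within one. This convex problem involves only the design. Define $\hat V(\lambda)=\hat q(e(\lambda))$ and
\[
\hat s^2=\frac{\hat V(\hat\lambda)}{4\{Y'WA(I-\hat\lambda W)Y\}^2},\qquad
\hat\omega^2=\sum_iv_i^2\hat\sigma_i^2+(c_0-v'WY)^2\hat s^2 .
\]
We do not claim a fast algorithm for $\hat q$. A closed-form alternative is
\[
\hat V^+(\lambda)=2\sum_{i\ne j}\frac{A_{ij}^2\,e_i(\lambda)^2e_j(\lambda)^2}{(M_{ii}M_{jj}+M_{ij}^2)^2}.
\]

\begin{thm}\label{thm:var}
Suppose Assumptions \ref{as:lambda}--\ref{as:var} hold.

(i) For every sequence $\gamma_0$, $\hat V(\lambda_0)/V_n\xrightarrow{p}1$ and $\psi(\lambda_0)/\hat V(\lambda_0)^{1/2}\xrightarrow{d}N(0,1)$.

(ii) If $\|\nu\|^2=O(K)$, then $\hat s/s_n\xrightarrow{p}1$, and $\hat\omega/\omega_n\xrightarrow{p}1$ for the combinations in Theorem \ref{thm:normal}.

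(iii) $V_n-o_p(K)\le\hat V^+(\lambda_0)=O_p(K)$. The same holds for $\hat V^+(\hat\lambda)$ if $\|\nu\|^2=O(K)$.
\end{thm}

Part (i) gives a test of random assignment, $\lambda_0=0$, and by inversion gives confidence sets that need no restriction on $\beta_0$. Part (ii) gives asymptotically exact Wald intervals. By part (iii), the closed form gives conservative intervals whose length is of the same order.

\begin{rem}\label{rem:iv}
Additional instruments can still be used. Let $H$ be nonstochastic, with a fixed number of orthonormal columns, $H'Z=0$, and entries tending to zero uniformly. Put $\hat f=H'WY$, $\hat\Xi=H'\Diag(\hat\sigma_i^2)H$, and
\[
\check\lambda=\hat\lambda+\frac{\hat f'\hat\Xi^{-1}H'e(\hat\lambda)}{\hat s^{-2}+\hat f'\hat\Xi^{-1}\hat f}.
\]
Under the conditions of part (ii), $\check\lambda$ is asymptotically normal with mean $\lambda_0$ and variance $\{s_n^{-2}+\nu'H(H'\Omega H)^{-1}H'\nu\}^{-1}$. Under Zeng's assumptions this is the asymptotic variance of the optimally weighted GMM estimator of $\lambda_0$ with instruments $[I^*X,H]$.
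\end{rem}

\subsection{Sharpness of the Design Conditions}

Suppose $c_\sigma<1<C_\sigma$ and zero is interior to $\Lambda$. For a given design, let $\mathcal P$ be the set of models (\ref{eq:model}) with $\lambda_0\in\Lambda$, $\nu=0$, and independent normal errors whose variances lie in $[c_\sigma,C_\sigma]$. Let $\mathcal U$ be the space of group-constant vectors in $\col(Z)$, and put $K_0=G-\dim\mathcal U$.

\begin{thm}\label{thm:lower}
There is $c_*>0$, depending only on $\Lambda$, $c_\sigma$ and $C_\sigma$, with the following properties.

(i) For every design and every estimator $\tilde\lambda$,
\[
\sup_{\mathcal P}\Pr\{|\tilde\lambda-\lambda_0|\ge c_*(K_0+1)^{-1/2}\}\ge1/3 .
\]

(ii) There are designs with $K\to\infty$ and with $m_i=2$ and $h_i=1/4$ for all $i$, on which every estimator satisfies $\sup_{\mathcal P}\Pr\{|\tilde\lambda-\lambda_0|\ge c_*\}\ge1/2$.
\end{thm}

Always $K\le K_0\le K+k$. Moreover $K_0=K$ if $\col(Z)$ contains the group means of its elements, as it does with equal group sizes and all peer averages included. In that case, and whenever $k=O(K+1)$, the rate in Theorem \ref{thm:rate} is minimax and $K\to\infty$ is necessary. Part (ii) shows that $1/4$ is the largest leverage threshold that works for all group sizes.

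\section{Implications for Applied Work}\label{sec:app}

Suppose all groups have size $m\ge3$, all urns contain the same number of groups (at least two), and $X=[X^{(1)},WX^{(1)}]$, where $X^{(1)}$ has $k_1\le(G-R)/2$ columns. Higher spatial lags of $X$ are then redundant, so Zeng's moment equations with instruments $I^*X$ are exactly identified. Let $\hat\lambda^u$ be their solution in $(1-m,1)$, and put $\varrho(\lambda)=(m-1+\lambda)/(1-\lambda)$.

\begin{prop}\label{prop:bias}
With independent, identically distributed normal errors,
\begin{equation}\label{eq:bias}
\frac{\varrho(\hat\lambda^u)^2}{\varrho(\lambda_0)^2}=\frac{1-k_1/(G-R)}{1-k_1/(n-G)}\;\mathsf F,\qquad \mathsf F\sim F_{G-R-k_1,\;n-G-k_1}.
\end{equation}
As $G\to\infty$, $\Pr(\hat\lambda^u\le\lambda_0)\to1/2$ if and only if $k_1=o(\sqrt G)$, and $\hat\lambda^u$ is consistent if and only if $k_1=o(G)$.
\end{prop}

The personality application in Zeng (2026, Table 4) has $n=344$, $G=86$, $R=13$ and $m=4$. It includes twelve covariates and an unreported number of age and major dummies, all with their peer averages. The six estimates of $\lambda_0$ are all negative and average $-0.116$. With these sample sizes, $\lambda_0=0$ and $\mathsf F=1$, formula (\ref{eq:bias}) gives $-0.060$, $-0.092$ and $-0.124$ for $k_1=14$, $20$ and $25$.

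The urns in that study are unequal and we have not reanalyzed the data, so these figures are only indicative. They suggest that covariate bias could account for much of the reported negative endogenous effect.

\section{Conclusion}\label{sec:conc}

Matching the diagonal of a between-group quadratic form with a within-group one gives inference on peer effects with many covariates, arbitrary group sizes and unknown heteroskedasticity. The leverage threshold is sharp, and the rate is minimax in the designs described above. We have not determined the optimal constant in the asymptotic variance, or the minimax rate when $K$ is much smaller than $K_0$. A fast exact variance estimator for general designs would also be useful.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Anatolyev, S., S{\o}lvsten, M., 2023. Testing many restrictions under heteroskedasticity. \emph{Journal of Econometrics} 236, 105473.

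Boot, T., Nibbering, D., 2024. Inference on LATEs with covariates. arXiv:2402.12607.

Cattaneo, M.D., Jansson, M., Newey, W.K., 2018. Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association} 113, 1350--1361.

Chao, J.C., Swanson, N.R., Woutersen, T., 2023. Jackknife estimation of a cluster-sample IV regression model with many weak instruments. \emph{Journal of Econometrics} 235, 1747--1769.

de Jong, P., 1987. A central limit theorem for generalized quadratic forms. \emph{Probability Theory and Related Fields} 75, 261--277.

Graham, B.S., 2008. Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.

Hartley, H.O., Rao, J.N.K., Kiefer, G., 1969. Variance estimation with one unit per stratum. \emph{Journal of the American Statistical Association} 64, 841--851.

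Hayes, A., Levin, K., 2024. Minimax rates for the linear-in-means model reveal an identifiability-estimability gap. arXiv:2410.10772.

Jochmans, K., 2023. Testing random assignment to peer groups. \emph{Journal of Applied Econometrics} 38, 321--333.

Kelejian, H.H., Prucha, I.R., 2010. Specification and estimation of spatial autoregressive models with autoregressive and heteroskedastic disturbances. \emph{Journal of Econometrics} 157, 53--67.

Kuersteiner, G.M., Prucha, I.R., Zeng, Y., 2023. Efficient peer effects estimators with group effects. \emph{Journal of Econometrics} 235, 2155--2194.

Lee, L.F., 2004. Asymptotic distributions of quasi-maximum likelihood estimators for spatial autoregressive models. \emph{Econometrica} 72, 1899--1925.

Lin, X., Lee, L.F., 2010. GMM estimation of spatial autoregressive models with unknown heteroskedasticity. \emph{Journal of Econometrics} 157, 34--52.

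Martellosio, F., Hillier, G., 2020. Adjusted QMLE for the spatial autoregressive parameter. \emph{Journal of Econometrics} 219, 488--506.

Mossel, E., O'Donnell, R., Oleszkiewicz, K., 2010. Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171, 295--341.

Sacerdote, B., 2001. Peer effects with random assignment: results for Dartmouth roommates. \emph{Quarterly Journal of Economics} 116, 681--704.

Wang, W.W., Jadbabaie, A., 2025. Weak identification in peer effects estimation. arXiv:2508.04897.

Zeng, Y., 2026. Estimation and inference for peer effects under conditional random assignment. arXiv:2608.16468.\par}

\appendix
\part*{Appendix}

\section{Preliminaries}

The letter $C$ denotes constants that depend only on $\eta$, $\Lambda$ and the moment bounds. A matrix is \emph{hollow} if its diagonal is zero, and $\iota_i$ is the $i$th unit vector.

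\subsection{The Moment Matrix}

\begin{lem}\label{lem:Phi}
Let $T$ be an orthogonal projection. Let $\Pi_c$ be orthogonal projections with mutually orthogonal ranges and $\Pi_cT\Pi_c\succeq(1/2+\eta)\Pi_c$. On the space $\mathcal D$ of symmetric matrices with $D=\sum_c\Pi_cD\Pi_c$, define $\Phi(D)=\sum_c\Pi_cTDT\Pi_c$. Then $\Phi$ is a bijection, $\|D\|\le\|\Phi(D)\|/\eta$, and $\|D\|_*\le\|\Phi(D)\|_*/\eta$.
\end{lem}

\begin{proof}
After a change of sign, some unit vector $x$ in the range of some $\Pi_c$ satisfies $Dx=\|D\|x$. Put $\mu=x'Tx\ge1/2+\eta$. Then $Tx=\mu x+z$ with $z\perp x$ and $\|z\|^2=\mu-\mu^2$. Hence
\[
x'\Phi(D)x=\mu^2\|D\|+z'Dz\ge\mu(2\mu-1)\|D\|\ge\eta\|D\| .
\]
This gives the first bound and bijectivity. The map $\Phi$ is self-adjoint for the trace inner product, and $\sgn D\in\mathcal D$. Therefore $\|D\|_*=\tr\{\Phi(D)\Phi^{-1}(\sgn D)\}\le\|\Phi(D)\|_*/\eta$.
\end{proof}

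\begin{lem}\label{lem:A}
System (\ref{eq:d}) has a solution and determines $A_w$ uniquely. The matrices $A_b$ and $A_w$ have spectral norm at most $C$ and trace norm at most $CK$. Moreover $A=MAM$, $A_{ii}=0$ for regular $i$, $\|A\|_F^2\ge K$, and $\|A-A^*\|_*\le Ck$.
\end{lem}

\begin{proof}
Divide the regular individuals into cells. A regular $i$ with $m_i\ge4$ is a cell, with $\Pi_c=\iota_i\iota_i'$. For such a cell, $(M_w)_{ii}=1-1/m_i-h_i\ge1/2+\eta$.

A regular group of size two or three is also a cell, with $\Pi_c$ the corresponding block of $P_w$. Then $\Pi_cH_w\Pi_c$ is that group's diagonal block of $H_w$. Let $\ell$ be its largest eigenvalue, with unit eigenvector $x\in\col(\Pi_c)$. The at most three nonzero entries of $x$ sum to zero, so $x_i^2\ge1/2$ for some $i$. Thus $\ell\le2h_i\le1/2-2\eta$. Lemma \ref{lem:Phi} therefore applies to all cells, with $T=M_w$.

The diagonal of $A_b=P_bA_bP_b$ is constant within groups. Put $t_c=(A_b)_{ii}/(\Pi_c)_{ii}$ for $i$ in cell $c$, and $\Theta=\sum_ct_c\Pi_c$. Since $M_b\preceq A_b\preceq2M_b$, we have $\|\Theta\|\le C$ and $\|\Theta\|_*\le\tr A_b\le2K$. Let $D=\Phi^{-1}(\Theta)$. Then $M_wDM_w$ satisfies the norm bounds, and its diagonal equals that of $A_b$ at every regular $i$.

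On a group of size two or three, every symmetric matrix with zero row sums has the form $\Pi_c\Diag(d)\Pi_c$. This is clear for size two. For size three, both spaces have dimension three, and the map is injective because $\Pi_c\odot\Pi_c=I_3/3+\mathbf 1\mathbf 1'/9$ is invertible. Hence $M_wDM_w=M_w\Diag(d)M_w$ for a solution $d$ of (\ref{eq:d}). If $f$ is the difference of two solutions, then $\|M_w\Diag(f)M_w\|_F^2=f'(M_w\odot M_w)f=0$, which proves uniqueness.

We have $M_bZ=M_wZ=0$, so $A=MAM$. Also $A_bA_w=0$, so $\|A\|_F^2\ge\|A_b\|_F^2\ge K$.

Finally, write (\ref{eq:Astar}) as $A_b^0-A_w^0$, and put $\bar D=\sum_cd_c^0\Pi_c$, where $d^0_c$ is the value of $d^0$ on cell $c$. There are at most $Ck$ irregular individuals. Thus $A_b-A_b^0$ and $M_w\bar DM_w-A_w^0$ have rank at most $Ck$ and norm at most $C$. The matrix $\sum_c\Pi_cA_w^0\Pi_c$ equals $\Theta$ computed from $A_b^0$, and taking diagonal blocks does not increase the trace norm. It follows that $\|\Phi(\bar D)-\Theta\|_*\le Ck$. Lemma \ref{lem:Phi} gives $\|D-\bar D\|_*\le Ck$, and the last claim follows.
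\end{proof}

\subsection{Limit Theorems for Linear and Quadratic Forms}

Part (ii) of the next lemma is a variant of de Jong (1987).

\begin{lem}\label{lem:limit}
Let Assumption \ref{as:eps} hold, and let $T$ and $v$ be nonstochastic with $\|T\|\to0$.

(i) If $\|T\|_*=O(1)$, then $\epsilon'T\epsilon-\tr(T\Omega)\xrightarrow{p}0$.

(ii) If $T$ is symmetric and hollow, $\|v\|_\infty\to0$, and $\epsilon'T\epsilon+v'\epsilon$ has variance one, then it converges in distribution to $N(0,1)$.
\end{lem}

\begin{proof}
(i) The off-diagonal part has variance at most $C\|T\|_F^2\le C\|T\|\|T\|_*\to0$. For the diagonal part, $\sum_iT_{ii}\epsilon_i^21\{|\epsilon_i|\le t\}$ has variance at most $t^4\|T\|_F^2\to0$. The remainder has absolute mean at most $\|T\|_*\sup_i\E(\epsilon_i^21\{|\epsilon_i|>t\})$. Let $t\to\infty$.

(ii) We have $\|T\|_F^2+\|v\|^2\le C$. Truncate each $\epsilon_i$ at $t$ and recenter it. Because $T$ is hollow, this changes the statistic by an amount that tends to zero in $L^2$ as $t\to\infty$, uniformly in $n$. It therefore suffices to treat bounded errors.

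We use Theorem 2.1 of Mossel et al.\ (2010). For a multilinear polynomial of fixed degree and unit variance in independent standardized variables with bounded third absolute moments, replacing the variables by standard normals changes the distribution function by $o(1)$ uniformly, provided the largest influence tends to zero. The influence of variable $i$ is the sum of the squared coefficients of the monomials containing it. Here it is at most $C(\|T\|^2+v_i^2)$.

With normal variables, a rotation writes the statistic as $\sum_j\{\ell_j(\zeta_j^2-1)+b_j\zeta_j\}$, with independent standard normal $\zeta_j$ and $\max_j|\ell_j|\to0$. The log characteristic function of the $j$th term at $u$ is $-\frac12u^2(2\ell_j^2+b_j^2)\{1+O(|u\ell_j|)\}$. The sum tends to $-u^2/2$.
\end{proof}

\subsection{Residual Quartics}

Consider $\sum_lc_l\prod_{j=1}^4(x_{lj}'y)$, with all $x_{lj}$ in the unit ball of $\col(M)$. It has size at most $CL$ if
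\begin{equation}\label{eq:polar}
\sum_l|c_l|\le LK,\qquad\Big\|\sum_{l,j}|c_l|x_{lj}x_{lj}'\Big\|\le L .
\end{equation}
This follows from $384\,t_1t_2t_3t_4=\sum_{s\in\{\pm1\}^4}s_1s_2s_3s_4(s't)^4$ and $(\sum_js_jx_j)(\sum_js_jx_j)'\preceq4\sum_jx_jx_j'$. Also, if $q$ has size at most $L$, then $\sum_j|\mathcal F(q)_{ij}|\le3\sum_l|c_l|x_{li}^2$. Hence
\begin{equation}\label{eq:rows}
|\mathcal F(q)|_1\le3LK,\qquad\max_i\sum_j|\mathcal F(q)_{ij}|\le3L .
\end{equation}

\begin{lem}\label{lem:conc}
Let Assumptions \ref{as:lambda}--\ref{as:var} hold, and let $q$ be nonstochastic with size at most $L=\log K$. Then $q(e(\lambda_0))=\E q(\epsilon)+o_p(K)$. If $\|\nu\|^2=O(K)$, the same holds for $q(e(\tilde\lambda))$ whenever $\tilde\lambda-\lambda_0=O_p(K^{-1/2})$.
\end{lem}

\begin{proof}
Note that $q(e(\lambda_0))=q(\epsilon)$. Let $\bar\epsilon$ be $\epsilon$ truncated at $t=K^{1/16}$ and recentered. For independent centered $\zeta_i$ and $\|x\|\le1$, we have $\E(x'\zeta)^4\le3\max_i\E\zeta_i^4$. H\"older's inequality then gives $\E|q(\epsilon)-q(\bar\epsilon)|\le CLKt^{-c_\epsilon/4}=o(K)$.

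For any numbers $z_l$ and any integer $j\ge1$,
\[
\sum_i\Big(\sum_lc_lx_{li}^jz_l\Big)^2\le L\sum_l|c_l|z_l^2 .
\]
For $j=1$ this is the norm bound in (\ref{eq:quartic}). For $j\ge2$, use $|x_{li}|^j\le x_{li}^2$, Cauchy--Schwarz in $l$, and $\sum_l|c_l|x_{li}^2\le L$.

Resampling $\bar\epsilon_i$ changes it by some $u$ with $|u|\le4t$. It changes $q(\bar\epsilon)$ by $\sum_{j=1}^4\binom4ju^j\sum_lc_lx_{li}^j(x_l'\bar\epsilon)^{4-j}$. Hoeffding's inequality gives $\E(x_l'\bar\epsilon)^{8-2j}\le Ct^{8-2j}$. By the Efron--Stein inequality, $\Var q(\bar\epsilon)\le Ct^8L^2K=o(K^2)$. This proves the first claim.

For the second, use the seminorm $\|y\|_q=\{\sum_l|c_l|(x_l'y)^4\}^{1/4}$. Both $\|\epsilon\|_q^4$ and $\|B\epsilon\|_q^4$ are $O_p(LK)$, and $\|\nu\|_q^4\le L\|\nu\|^4=O(LK^2)$. Thus $e(\tilde\lambda)-e(\lambda_0)=-(\tilde\lambda-\lambda_0)(\nu+MB\epsilon)$ has seminorm $O_p(L^{1/4})$. By H\"older's inequality, $q(e(\tilde\lambda))-q(\epsilon)=O_p(LK^{3/4})=o_p(K)$.
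\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:rate}: Consistency}

Put $\Delta=\Diag\{1/(m_i-1+\lambda_0)\}$. Then $B=P_b/(1-\lambda_0)-P_w\Delta$ and $\|B\|\le C$. Consequently $AB=A_b/(1-\lambda_0)+A_w\Delta$. The diagonals of $A_b$ and $A_w$ are bounded, and they agree outside $o(\sqrt K)$ positions. Therefore
\begin{equation}\label{eq:slope}
a_n=\sum_i\Big(\frac1{1-\lambda_0}+\frac1{m_i-1+\lambda_0}\Big)(A_b)_{ii}\sigma_i^2+o(\sqrt K)\asymp K ,
\end{equation}
because every term is nonnegative and $K\le\tr A_b\le2K$. Lemma \ref{lem:A} also gives $V_n\asymp K$.

We have $WY=BZ\gamma_0+B\epsilon$, $A_bBZ=0$ and $A_wBZ\gamma_0=A_w\nu$. Since $AZ=0$,
\[
\psi(\lambda_0+\delta)=\xi_0-2\delta\xi_1+\delta^2\xi_2,
\]
where
\[
\xi_0=\epsilon'A\epsilon,\qquad\xi_1=\epsilon'AB\epsilon-\epsilon'A_w\nu,\qquad\xi_2=(\nu+B\epsilon)'A(\nu+B\epsilon).
\]
Let $A^{\rm off}$ be $A$ with its diagonal deleted. By Lemma \ref{lem:A}, Markov's inequality, and Lemma \ref{lem:limit}(i) with $T=AB/K$,
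\begin{equation}\label{eq:xi}
\begin{gathered}
\xi_0=\epsilon'A^{\rm off}\epsilon+o_p(\sqrt K)=O_p(\sqrt K),\\
\xi_1=a_n+o_p(K)+O_p(\|A_w\nu\|),\qquad \xi_2=O_p(K+\|\nu\|^2).
\end{gathered}
\end{equation}

Suppose $\xi_1>0$. If $\xi_1^2>\xi_0\xi_2$, the root with negative slope is given by
\begin{equation}\label{eq:root}
\hat\lambda_1-\lambda_0=\frac{\xi_0}{\xi_1+(\xi_1^2-\xi_0\xi_2)^{1/2}} .
\end{equation}
Otherwise $\hat\lambda_1-\lambda_0=\xi_1/\xi_2$ and $\xi_1^2\le|\xi_0\xi_2|$. In both cases $|\hat\lambda_1-\lambda_0|\le|\xi_0|/\xi_1$. Thus $\hat\lambda_1-\lambda_0=O_p(K^{-1/2})$ along any subsequence with $\|A_w\nu\|\le K^{7/8}$.

Next, $M_bY=M_b\epsilon/(1-\lambda_0)$. By Lemma \ref{lem:limit}(i), the threshold $\sqrt K\|M_bY\|^2$ lies between two fixed positive multiples of $K^{3/2}$ with probability tending to one. Also $\|A_wWY\|=\|A_w\nu\|+O_p(\sqrt K)$. Along any subsequence with $\|A_w\nu\|>K^{7/8}$, the estimator therefore equals $\hat\lambda_2$ with probability tending to one. Finally, on the event that $\hat\lambda_2$ is used,
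\[
\hat\lambda_2-\lambda_0=\frac{\nu'A_w^2\epsilon+\epsilon'BA_w^2\epsilon}{\|A_wWY\|^2}
=\frac{O_p(\|A_w\nu\|+K)}{\|A_wWY\|^2}=O_p(K^{-3/4}+K^{-1/2}).
\]
These three statements prove the theorem.\qed

\subsection{Proof of Theorem \ref{thm:normal}: Asymptotic Normality}

Now $\|A_wWY\|^2=o_p(K^{3/2})$, so $\hat\lambda=\hat\lambda_1$ with probability tending to one. By (\ref{eq:slope}) and (\ref{eq:xi}), $\xi_1/a_n\xrightarrow{p}1$ and $\xi_0\xi_2=o_p(K^2)$. Formula (\ref{eq:root}) gives
\begin{equation}\label{eq:expand}
\hat\lambda-\lambda_0=\frac{\epsilon'A^{\rm off}\epsilon}{2a_n}+o_p(s_n).
\end{equation}
By the definition of $\hat\beta$, $\hat\vartheta-\vartheta=v'\epsilon+(c_0-v'WY)(\hat\lambda-\lambda_0)$. Here $v'WY=v'\E(WY)+O_p(\|v\|)$. Hence
\[
\frac{\hat\vartheta-\vartheta}{\omega_n}=\frac{v'\epsilon}{\omega_n}+\epsilon'T\epsilon+o_p(1),\qquad T=\frac{c_0-v'\E(WY)}{2a_n\omega_n}A^{\rm off}.
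\]
The two leading terms are uncorrelated because $T$ is hollow, and their variances sum to one. Moreover $\|T\|\le C/\sqrt{V_n}\to0$ and $\|v\|_\infty/\omega_n\to0$. Lemma \ref{lem:limit}(ii) applies. The claim for $\hat\lambda$ is the case $c_0=1$, $c=0$.\qed

\subsection{Proof of Theorem \ref{thm:var}}

\subsubsection{Preliminary Lemmas}

The main step is to approximate $2A\odot A$ by $\mathcal F(q)$ with $q$ of bounded size. Products of variance estimates will handle the small entries of $A$. The large entries are few and will be handled by products of low-rank quadratic forms.

In this subsection only, $A$ denotes any symmetric hollow matrix with $A=MAM$, $\|A\|\le1$ and $\|A\|_*\le K$. We assume $\min_iM_{ii}\ge1/2+\eta$.

Let $\bar Q$ contain the absolute values of the entries of $Q^{-1}$. Lemma \ref{lem:Phi}, with $T=M$ and singleton cells, shows that $Q$ is invertible and that the row and column sums of $\bar Q$ are at most $1/\eta$. Those of $Q$ are at most one. So $\Gamma=I+\bar QQ$ is nonnegative, with row and column sums at most $1+1/\eta$. Put $E_i=M\Diag(Q^{-1}\iota_i)M$. Then
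\[
\diag(E_i)=\iota_i,\qquad\Big\|\sum_if_iE_i\Big\|_F\le\|f\|/\eta,\qquad\Big\|\sum_if_iE_i\Big\|\le\|f\|_\infty/\eta .
\]

Define the norm
\[
[F]=\inf\Big\{\sum_i\|F^1_{i\cdot}\|+\sum_j\|F^2_{\cdot j}\|:F=F^1+F^2\Big\}.
\]
It satisfies $[F]=[F']\le|F|_1$. For symmetric $T$, Cauchy--Schwarz gives
\begin{equation}\label{eq:rankone}
[(xz')\odot T]\le\|x\|\Big(\sum_jz_j^2\|T_{\cdot j}\|^2\Big)^{1/2}\le\|x\|\min\{\|z\|\|T\|,\;\|z\|_\infty\|T\|_F\}.
\end{equation}
The same bound holds with $x$ and $z$ interchanged on the right.

\begin{lem}\label{lem:plug}
For symmetric hollow $F$, put $q_F(y)=\sum_{i,j}F_{ij}(y'E_iy)(y'E_jy)$. Then $|\mathcal F(q_F)-F|_1\le2\eta^{-2}[F]$. If $|F|_1\le LK$ and the absolute row sums of $F$ are at most $L$, then $q_F$ has size at most $CL$.
\end{lem}

\begin{proof}
For symmetric $T$ and $U$, the even monomials of $(y'Ty)(y'Uy)$ sum to
\begin{equation}\label{eq:even}
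\sum_{r,s}T_{rr}U_{ss}y_r^2y_s^2+2\sum_{r\ne s}T_{rs}U_{rs}y_r^2y_s^2 .
\end{equation}
Hence $\mathcal F(q_F)-F$ is the off-diagonal part of $2\sum_{i,j}F_{ij}E_i\odot E_j$. For any matrix $F^1$,
\[
\Big|\sum_{i,j}F^1_{ij}E_i\odot E_j\Big|_1\le\sum_i\|E_i\|_F\Big\|\sum_jF^1_{ij}E_j\Big\|_F\le\eta^{-2}\sum_i\|F^1_{i\cdot}\| ,
\]
and likewise with columns. This proves the first claim. For the second, write $q_F(y)=\sum_{i,j}(Q^{-1}FQ^{-1})_{ij}(\iota_i'My)^2(\iota_j'My)^2$. The coefficient matrix has absolute sum at most $LK/\eta^2$ and absolute row sums at most $L/\eta^2$. Now apply (\ref{eq:polar}), using $\|M\Diag(f)M\|\le\|f\|_\infty$.
\end{proof}

\begin{lem}\label{lem:local}
For $t\ge1$ and $\zeta\in(0,1)$ there is $L_1=L_1(t,\zeta,\eta)\ge1$ with the following property. For each nonempty set $\mathcal T$ of at most $t$ indices there is a hollow matrix $A^{\mathcal T}=\sum_lc_lu_lu_l'$, with $u_l$ in the unit ball of $\col(M)$, such that

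(a) $\|A^{\mathcal T}\|\le1+1/\eta$;

(b) $|A^{\mathcal T}_{ij}-A_{ij}|\le\zeta$ for $i,j\in\mathcal T$;

(c) $\sum_l|c_l|\le L_1$ and $\sum_l|c_l|u_lu_l'\preceq L_1M\Diag(\Gamma^21_{\mathcal T})M$.
\end{lem}

\begin{proof}
Put $\mu=\Gamma1_{\mathcal T}$ and $\theta=\zeta/\{5(1+1/\eta)t\}$. Then $\|\mu\|_1\ge1$ and $5\theta\|\mu\|_1\le\zeta$. Since $\int_0^1\#\{i:\mu_i\ge\rho\}\,d\rho\le\|\mu\|_1$, there is $\rho\in[e^{-1/\theta},1]$ for which $\mathcal N=\{i:\mu_i\ge\rho\}$ satisfies
\[
\rho|\mathcal N|\le\theta\|\mu\|_1 .
\]
Note that $\mathcal T\subset\mathcal N$. Let $\Pi$ be the spectral projection of $M\Diag(1_{\mathcal N})M$ onto eigenvalues at least $\theta^2$. With $\kappa=\theta^{-2}e^{1/\theta}$,
\[
\rank\Pi\le|\mathcal N|,\qquad\Pi\preceq\kappa M\Diag(\mu)M,\qquad\|(M-\Pi)\iota_i\|\le\theta\quad(i\in\mathcal N).
\]
Thus $\Pi A\Pi$ differs from $A$ by at most $2\theta$ in each entry of $\mathcal N\times\mathcal N$. Put $f=\diag(\Pi A\Pi)$ and
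\[
A^{\mathcal T}=\Pi A\Pi-\sum_if_iE_i=\Pi A\Pi-M\Diag(Q^{-1}f)M .
\]
This matrix is hollow. Since $|f_i|\le\Pi_{ii}\le1$, it satisfies (a).

On $\mathcal N$ we have $|f_i|\le2\theta$, because $A$ is hollow. Off $\mathcal N$ we have $\mu_i<\rho$. Also $\|f\|_1\le|\mathcal N|$. Hence $\mu'|f|\le2\theta\|\mu\|_1+\rho|\mathcal N|\le3\theta\|\mu\|_1$. For $i,j\in\mathcal T$, the bound $|M_{il}M_{jl}|\le(Q1_{\mathcal T})_l$ gives
\[
|\{M\Diag(Q^{-1}f)M\}_{ij}|\le1_{\mathcal T}'Q\bar Q|f|\le\mu'|f| .
\]
The total error is at most $2\theta+3\theta\|\mu\|_1\le\zeta$, which is (b).

For (c), use the spectral decomposition of $\Pi A\Pi$, together with the vectors $M\iota_l$ with coefficients $-(Q^{-1}f)_l$. The absolute coefficients sum to at most $(1+1/\eta)|\mathcal N|$, and $|\mathcal N|\le e^{1/\theta}$. Entrywise, $|Q^{-1}f|\le\bar Q\diag(\Pi)\le\kappa\bar QQ\mu$. Therefore
\[
\sum_l|c_l|u_lu_l'\preceq\Pi+\kappa M\Diag(\bar QQ\mu)M\preceq\kappa M\Diag(\Gamma\mu)M .\qedhere
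\]
\end{proof}

\begin{prop}\label{prop:approx}
For every $\varepsilon\in(0,1)$ there is a residual quartic $q$, with size bounded in terms of $\varepsilon$ and $\eta$ alone, such that $|\mathcal F(q)-2A\odot A|_1\le C\varepsilon K$.
\end{prop}

\begin{proof}
\emph{Choice of scale.} For each $\tau\in(0,1)$ choose a polynomial $\pi$ such that
\[
|\pi(u)|\le1/\varepsilon,\qquad|u-u^2\pi(u)|\le\varepsilon\qquad(|u|\le1/\tau).
\]
A close enough uniform approximation to $u/(u^2+\varepsilon^2)$ will do. Let $t$ bound the number of vertices within distance $1+\deg\pi$ of any vertex in a graph of maximum degree at most $\tau^{-2}$. Put $\zeta=\varepsilon^2\tau^2/t$, take $L_1$ from Lemma \ref{lem:local}, and set $\phi(\tau)=\zeta/(2L_1)<\tau$. All these quantities depend only on $\tau$, $\varepsilon$ and $\eta$.

Let $\tau_0=\varepsilon^2$ and $\tau_{j+1}=\phi(\tau_j)$. Since $\|A\|_F^2\le K$, there is $j\le\varepsilon^{-4}$ such that the entries with $\tau_{j+1}<|A_{rs}|\le\tau_j$ have sum of squares at most $\varepsilon^4K$. Fix $\tau=\tau_j$. Write $A=S+U_1+U_0$, where the three matrices keep the entries with absolute value in $(\tau,\infty)$, $(\phi(\tau),\tau]$ and $[0,\phi(\tau)]$. Then $\|U_1\|_F\le\varepsilon^2\sqrt K$.

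Rows of $A$ have norm at most one. So each row of $S$ has at most $\tau^{-2}$ nonzero entries and absolute sum at most $1/\tau$, whence $\|S\|\le1/\tau$. The set $\mathcal I$ of nonzero rows of $S$ has at most $K/\tau^2$ elements. The matrix $\Psi=\pi(S)$ satisfies $\|\Psi\|\le1/\varepsilon$ and $\|S-S\Psi S\|\le\varepsilon$.

\emph{Construction.} For $p\in\mathcal I$ put
\[
x_p=A\Psi\iota_p,\qquad z_p=A\iota_p,\qquad\bar x_p=S\Psi\iota_p=\Psi S\iota_p,\qquad\bar z_p=S\iota_p .
\]
The vectors $x_p,\bar x_p$ have norm at most $1/\varepsilon$, and $z_p,\bar z_p$ have norm at most one. Also $\sum_p\bar x_p\bar z_p'=S\Psi S$.

Let $\mathcal T_p$ be the ball of radius $1+\deg\pi$ around $p$ in the graph of nonzero entries of $S$. It contains the supports of $\bar x_p$, $\bar z_p$ and $\Psi\iota_p$. It has at most $t$ elements, and each index lies in at most $t$ such balls. Let $A^{(p)}=A^{\mathcal T_p}$ be given by Lemma \ref{lem:local}, and define
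\[
q_1(y)=\sum_{p\in\mathcal I}(x_p'y)(z_p'y)(y'A^{(p)}y),\qquad F=\sum_{p\in\mathcal I}(x_pz_p')\odot A^{(p)} .
\]
Each $A^{(p)}$ is hollow, so (\ref{eq:even}) gives $\mathcal F(q_1)=F+F'$. Take $q=q_1+q_{\tilde F}$, where $\tilde F=2A\odot A-F-F'$ is symmetric and hollow.

\emph{Size.} The vectors $x_p$ and $z_p$ lie in $\col(M)$, with $\|\sum_px_px_p'\|\le\varepsilon^{-2}$ and $\|\sum_pz_pz_p'\|\le1$. The entries of $\sum_p\Gamma^21_{\mathcal T_p}$ are at most $Ct$. Together with Lemma \ref{lem:local}(c), the bound on $|\mathcal I|$ and (\ref{eq:polar}), this bounds the size of $q_1$ in terms of $\tau$, $\varepsilon$ and $\eta$. By (\ref{eq:rows}) and Lemma \ref{lem:plug}, the same holds for $q$. The scale $\tau$ belongs to a finite set determined by $\varepsilon$ and $\eta$.

\emph{Error.} By Lemma \ref{lem:plug} it suffices to show $[A\odot A-F]\le C\varepsilon K$. Decompose
\begin{align*}
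A\odot A-F={}&(A-S)\odot A+(S-S\Psi S)\odot A\\
&+\sum_p(\bar x_p\bar z_p')\odot(A-A^{(p)})-\sum_p(x_pz_p'-\bar x_p\bar z_p')\odot A^{(p)} .
\end{align*}

Let $w=\diag\{(A^2)^{1/2}\}$. Then $\sum_iw_i\le K$, $A_{ij}^2\le w_iw_j$ and $\|A_{i\cdot}\|^2\le w_i$. For the first two terms, assign the positions with $w_j\le w_i$ to $F^1$ in the definition of $[\,\cdot\,]$, and the others to $F^2$. At positions assigned to $F^1$ we have $|A_{ij}|\le w_i$. For the first term, row $i$ of $F^1$ therefore has norm at most $\min(\tau,w_i)\sqrt{w_i}\le\sqrt\tau w_i\le\varepsilon w_i$. For the second it has norm at most $w_i\|S-S\Psi S\|\le\varepsilon w_i$. The columns of $F^2$ are bounded in the same way. Each term contributes at most $2\varepsilon K$.

By Lemma \ref{lem:local}(b), the third term has $|\cdot|_1$ norm at most $|\mathcal I|\zeta t/\varepsilon\le\varepsilon K$.

For the fourth term, write
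\[
x_pz_p'-\bar x_p\bar z_p'=\sum_{j=0,1}\{(U_j\Psi\iota_p)z_p'+\bar x_p(U_j\iota_p)'\}.
\]
For $j=1$ use the first bound in (\ref{eq:rankone}) and Lemma \ref{lem:local}(a), whose constant does not depend on $\tau$. By Cauchy--Schwarz in $p$, the contribution is at most
\[
C(\|U_1\Psi\|_F\|A\|_F+\|S\Psi\|_F\|U_1\|_F)\le C\varepsilon K .
\]
For $j=0$ use the second bound in (\ref{eq:rankone}). We have $\|A^{(p)}\|_F\le L_1$, $\|U_0\Psi\iota_p\|_\infty\le\phi(\tau)t/\varepsilon$ and $\|U_0\iota_p\|_\infty\le\phi(\tau)$. The contribution is at most $2|\mathcal I|L_1\phi(\tau)t/\varepsilon\le\varepsilon K$.
\end{proof}

\subsubsection{Proof of the Theorem}

Return to the matrix $A$ of Section \ref{sec:model}. The matrix $A^\circ=A-\sum_iA_{ii}E_i$ is hollow and satisfies $A^\circ=MA^\circ M$. By Lemmas \ref{lem:Phi} and \ref{lem:A}, $\|A-A^\circ\|\le C$ and $\|A-A^\circ\|_*=o(\sqrt K)$. Hence
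\[
|A\odot A-A^\circ\odot A^\circ|_1\le\|A-A^\circ\|_F\|A+A^\circ\|_F=o(K).
\]
Apply Proposition \ref{prop:approx} to a fixed multiple of $A^\circ$ and rescale. For each fixed $\varepsilon$, the resulting quartic eventually has size below $\log K$. Therefore $|\mathcal F(\hat q)-2A\odot A|_1=o(K)$. By (\ref{eq:Eq}) and $\sum_iA_{ii}^2=o(K)$, we obtain $\E\hat q(\epsilon)=V_n+o(K)$.

\emph{Part (i).} Lemma \ref{lem:conc} gives $\hat V(\lambda_0)/V_n\xrightarrow{p}1$. Since $\psi(\lambda_0)=\xi_0$, normality follows from (\ref{eq:xi}) and Lemma \ref{lem:limit}(ii).

\emph{Part (ii).} Lemma \ref{lem:conc} and Theorem \ref{thm:rate} give $\hat V(\hat\lambda)/V_n\xrightarrow{p}1$. Also
\[
Y'WA(I-\hat\lambda W)Y=\xi_1-(\hat\lambda-\lambda_0)\xi_2=a_n+o_p(K).
\]
Thus $\hat s/s_n\xrightarrow{p}1$ and $(c_0-v'WY)\hat s=\{c_0-v'\E(WY)\}s_n+o_p(\omega_n)$.

It remains to treat $\sum_iv_i^2\hat\sigma_i^2$ when $v\ne0$. Scale so that $\|v\|=1$. The sum equals $e(\hat\lambda)'Te(\hat\lambda)$ with $T=\sum_iv_i^2E_i$. Here $\diag(T)=v\odot v$, $\|T\|_*\le C$ and $\|T\|\le C\|v\|_\infty^2\to0$. Lemma \ref{lem:limit}(i) gives $\epsilon'T\epsilon=v'\Omega v+o_p(1)$. With $\bar T=(T^2)^{1/2}$, we have $\epsilon'\bar T\epsilon=O_p(1)$ and
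\[
(\hat\lambda-\lambda_0)^2(\nu+B\epsilon)'\bar T(\nu+B\epsilon)=O_p\{(\|T\|\|\nu\|^2+1)/K\}=o_p(1).
\]
By Cauchy--Schwarz, replacing $\epsilon$ with $e(\hat\lambda)$ changes the form by $o_p(1)$. Hence $\hat\omega/\omega_n\xrightarrow{p}1$.

\emph{Part (iii).} The denominators in $\hat V^+$ are at least $1/16$. By (\ref{eq:polar}) and Lemma \ref{lem:A}, $\hat V^+$ is a residual quartic of bounded size, so its mean at $\lambda_0$ is $O(K)$. For $i\ne j$, the monomial $\epsilon_i\epsilon_j$ has coefficient $M_{ii}M_{jj}+M_{ij}^2$ in $e_i(\lambda_0)e_j(\lambda_0)$. It is orthogonal in $L^2$ to every other quadratic monomial. Hence $\E\hat V^+(\lambda_0)\ge V_n$, and Lemma \ref{lem:conc} completes the proof.\qed

\begin{proof}[Proof of Remark \ref{rem:iv}]
The argument for part (ii), applied to the columns of $H$ and their pairwise sums, gives $\hat\Xi=H'\Omega H+o_p(1)$. Also $\hat f=H'\nu+O_p(1)$, $s_n\to0$, and
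\[
\check\lambda-\lambda_0=\frac{\hat s^{-2}(\hat\lambda-\lambda_0)+\hat f'\hat\Xi^{-1}H'\epsilon}{\hat s^{-2}+\hat f'\hat\Xi^{-1}\hat f}.
\]
Insert (\ref{eq:expand}) and apply Lemma \ref{lem:limit}(ii), with linear coefficient proportional to $H(H'\Omega H)^{-1}H'\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We compare $\lambda_0=0$ with $\lambda_0=\lambda>0$. Suppose that $Y$ is normal with nonsingular covariance $\Sigma_0$ or $\Sigma_1$ under the two values, and that under each its mean can be any vector in a subspace $\mathcal V$. Let $P_{\mathcal V}$ be the projection onto $\mathcal V$, and let the columns of $U$ be an orthonormal basis of $\mathcal V^\perp$.

Give the mean the prior $N(0,tP_{\mathcal V})$. The symmetrized Kullback--Leibler divergence between the two mixtures is
\[
\tfrac12\tr\big[\{(\Sigma_0+tP_{\mathcal V})^{-1}-(\Sigma_1+tP_{\mathcal V})^{-1}\}(\Sigma_1-\Sigma_0)\big].
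\]
As $t\to\infty$, $(\Sigma_j+tP_{\mathcal V})^{-1}\to U(U'\Sigma_jU)^{-1}U'$. The divergence therefore tends to the symmetrized divergence $J$ between $N(0,U'\Sigma_0U)$ and $N(0,U'\Sigma_1U)$. Pinsker's inequality and the two-point testing bound give, for every estimator,
\begin{equation}\label{eq:lecam}
\sup\Pr\{|\tilde\lambda-\lambda_0|\ge\lambda/2\}\ge\tfrac12(1-\tfrac12\sqrt J).
\end{equation}

\emph{Part (i).} Take $Z\gamma_0\in\mathcal V=\mathcal U$ and $\sigma_i=1+\lambda_0/(m_i-1)$. Then $\E Y=Z\gamma_0/(1-\lambda_0)$ ranges over $\mathcal U$, and $\nu=0$. The variances are admissible for small $\lambda$. We have $\Sigma_0=I$ and $\Sigma_1=P_w+\Omega P_b/(1-\lambda)^2$. Thus $\Sigma_1-I=P_b(\Sigma_1-I)P_b$ has norm at most $C\lambda$.

Since $\rank(U'P_b)=K_0$, the matrix $U'(\Sigma_1-I)U$ has at most $K_0$ nonzero eigenvalues $\ell_j$. For small $\lambda$, $J=\frac12\sum_j\ell_j^2/(1+\ell_j)\le CK_0\lambda^2$. Take $\lambda=2c_*(K_0+1)^{-1/2}$, with $c_*$ small enough that $J\le4/9$, and apply (\ref{eq:lecam}).

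\emph{Part (ii).} Take one urn made of $N$ blocks, each consisting of two pairs. For each block, include the covariate that equals $(1,-1,0,2)'$ on the block and zero elsewhere, together with its peer average $(-1,1,2,0)'$. These span the same space as $(0,0,1,1)'$ and $(1,-1,-1,1)'$. Hence $h_i=1/4$ for all $i$, and $K=N-1$.

Let $\mathcal V=\col(X)$ and set the urn effect to zero. The space $\mathcal V$ is invariant under $W$, so $\E Y$ ranges over $\mathcal V$ and $\nu=0$. In each block, give the members of the first pair variance $(1-\lambda_0)^2$, and those of the second pair variance $2(1+\lambda_0)^2-(1-\lambda_0)^2$. These are admissible for $\lambda_0\in\{0,2c_*\}$ if $c_*$ is small.

On each block, $\mathcal V^\perp$ has the orthonormal basis $u_1=(1,1,0,0)'/\sqrt2$ and $u_2=(1,-1,1,-1)'/2$, with $Wu_1=u_1$ and $Wu_2=-u_2$. Thus $u_1'Y=u_1'\epsilon/(1-\lambda_0)$ and $u_2'Y=u_2'\epsilon/(1+\lambda_0)$. Under both values of $\lambda_0$ these are uncorrelated with variance one. So $J=0$, and (\ref{eq:lecam}) gives the claim.\qed

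\subsection{Proof of Proposition \ref{prop:bias}}

Here $P_b=\{I+(m-1)W\}/m$, so $M=M_b+M_w$. The two ranks are $G-R-k_1$ and $n-G-k_1$. The linear moments make $\beta$ the least-squares coefficient, which leaves $e(\lambda)'A^*e(\lambda)=0$. With equal urn sizes, (\ref{eq:Astar}) turns this into
\[
\Big(\frac{1-\lambda}{1-\lambda_0}\Big)^2\frac{\|M_b\epsilon\|^2}{G-R}
=\Big(\frac{m-1+\lambda}{m-1+\lambda_0}\Big)^2\frac{\|M_w\epsilon\|^2}{n-G}.
\]
The two sums of squares are independent chi-squared variables with a common scale. Since $\varrho$ is an increasing bijection from $(1-m,1)$ to $(0,\infty)$, this gives (\ref{eq:bias}).

Put $x=k_1/(G-R)\le1/2$. Because $n-G\ge2G$, the nonrandom factor in (\ref{eq:bias}) lies between $1-x$ and $1-x/2$. Minus its logarithm is therefore of exact order $k_1/G$. The variable $\log\mathsf F$ is asymptotically normal with mean zero and variance of exact order $1/G$. Finally, the derivative of $\log\varrho$ is bounded above and away from zero near $\lambda_0$, uniformly in $m$. Both equivalences follow.\qed

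\end{document}
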